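\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[A short proof of local smoothing estimates]
{A short proof of local smoothing estimates for the fractional Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every dimension, of the local smoothing theorem of Gao, Miao and Zheng for $e^{it(-\Delta)^{\alpha/2}}$ with $\alpha>1$. Beyond textbook Fourier analysis, it uses only the decoupling theorem for the paraboloid. The $k$-broad estimates of the original proof are replaced by an elementary lemma on tubes, which is proved by minimizing a quadratic form.
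\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha>1$. For a Schwartz function $f$ on $\R^n$, the Cauchy problem
\[
i\partial_tu+(-\Delta)^{\frac\alpha2}u=0,\qquad u(\cdot,0)=f,
\]
is solved by
\[
e^{it(-\Delta)^{\frac\alpha2}}f(x)=\frac1{(2\pi)^n}\int_{\R^n}e^{i(x\cdot\xi+t|\xi|^\alpha)}\hat f(\xi)\dif\xi .
\]
To control this function in $L^p$ at a single time, one needs
\[
s_{\alpha,p}:=\alpha n\Big|\frac12-\frac1p\Big|
\]
derivatives of $f$ in $L^p$; see Fefferman--Stein \cite{FS} and Miyachi \cite{Mi}. Integration in time is expected to save $\alpha/p$ of them. Leaving the endpoint aside, the prediction is the following.

\begin{conjecture}\label{conj}
If $p>2+\frac2n$ and $s>s_{\alpha,p}-\frac\alpha p$, then
\begin{equation}\label{eq:LS}
\big\|e^{it(-\Delta)^{\frac\alpha2}}f\big\|_{L^p(\R^n\times[1,2])}\le C\|f\|_{L^p_s(\R^n)} .
\end{equation}
\end{conjecture}

Rogers \cite{Ro} derived the case $\alpha=2$ from the restriction conjecture. That conjecture follows in turn from the local smoothing theorem for the wave equation recently announced by OpenAI; see \cite{XW,XW2}. For general $\alpha$, Rogers--Seeger \cite{RS} treated $p>2+\frac4{n+1}$, and Guo--Roos--Yung \cite{GRY} lowered this threshold in higher dimensions. Gao--Miao--Zheng \cite{GMZ} then proved \eqref{eq:LS} for
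\begin{equation}\label{eq:GMZ}
p>2\tfrac{3n+4}{3n}\quad(n\text{ even}),\qquad p>2\tfrac{3n+5}{3n+1}\quad(n\text{ odd}).
\end{equation}
Their proof has two deep inputs: the decoupling theorem of Bourgain--Demeter \cite{BD}, and the $k$-broad estimates which Guth--Hickman--Iliopoulou \cite{GHI} obtained by polynomial partitioning. Later improvements use more. Gan--Oh--Wu \cite{GOW} combine polynomial partitioning with the polynomial Wolff axioms. Sun--Tan \cite{ST} follow the method of Wang--Wu \cite{WW}, relying on refined decoupling \cite{GIOW}, on the two-ends Furstenberg inequality, and on a Kakeya estimate of Katz and Tao. Their range contains \eqref{eq:GMZ} except when $n=3,5,7,9$.

We show that decoupling is the only deep input needed for \eqref{eq:GMZ}.

\begin{theorem}\label{main}
Let $\alpha>1$, $n\ge1$, and put
\[
p_n:=2+\frac8{3n+1}\quad(n\ne2),\qquad p_2:=\frac{10}3 .
\]
Then \eqref{eq:LS} holds for all $p>p_n$ and $s>s_{\alpha,p}-\frac\alpha p$.
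\end{theorem}

\begin{remark}
This range equals \eqref{eq:GMZ} when $n$ is odd or $n=2$, and it is larger for even $n\ge4$. Thus Theorem \ref{main} contains the main theorem of \cite{GMZ}.
\end{remark}

The plan of the proof is due to Wang--Wu \cite{WW}: interpolate refined decoupling with an $L^2$ bound, and use induction on scales, as Wolff did in \cite{W2}, to dispose of one short segment of each tube. The closest earlier work on \eqref{eq:LS} is \cite{ST}. For the restriction problem, X.~Wang \cite[\S1.3]{XW} notes that this plan gives the exponent $2+\frac8{3n+1}$ when it is run with a two-ends hairbrush estimate of Gao, Wu and Xi, which rests on the Furstenberg set theorem.

Our main simplification is Lemma \ref{split}, which we have not found in the literature. Given two separated time intervals, it divides a weighted family of tubes into two parts, each having small overlap over one of the intervals. The geometry behind it is Wolff's hairbrush \cite{W1} and C\'ordoba's $L^2$ argument \cite{Co}, but the division is found by minimizing an energy. As a result there are no shadings, no two-ends condition and no dyadic pigeonholing. Nor do we use multilinear estimates, a broad--narrow decomposition in frequency, or the polynomial method.

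The lemma is paired with a weighted form of the refined decoupling inequality of Guth--Iosevich--Ou--Wang \cite{GIOW}, observed independently by Du and Zhang. We include its short derivation from \cite{BD} and claim no novelty for it. A version with a continuous weight, also proved by alternating decoupling with H\"older's inequality, appears in \cite[\S3]{Tori}.

Section \ref{sec2} sets up the wave packets, and Section \ref{sec3} contains the proof of Theorem \ref{main}. The appendix identifies the step that limits the exponent.

\medskip
\noindent{\bf Notations.}
We write $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)\dif x$ and $\|f\|_{L^p_s}=\|(1-\Delta)^{s/2}f\|_p$. The Fourier multiplier with symbol $b$ is $b(D)$, and the \emph{spectrum} of a function is the support of its Fourier transform. Cubes are parallel to the axes. Given $R\ge1$ and $0<\eta<1$, set
\[
K:=\lceil4nR^\eta\rceil,\qquad M:=\lceil 2(n+2)/\eta\rceil .
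\]
Constants implied by $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $n,\alpha,p,s,\eta$, but not on $R$. Further,
\begin{itemize}
\item $X\lessapprox Y$ means that $X\lesssim_\varepsilon R^\varepsilon Y$ for every $\varepsilon>0$;
\item $X\preceq Y$ means that $X\lesssim K^CY$, with $C$ depending only on $n$.
\end{itemize}
The first of these relations implies the second.

\section{Preliminaries}\label{sec2}

Let $\chi_0$ be smooth, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$, and put $\chi(\xi)=\chi_0(\xi)-\chi_0(2\xi)$. Choose a real $\phi\in C_c^\infty(\R^n)$ with $\phi(\xi)=|\xi|^\alpha$ for $\frac14\le|\xi|\le4$. On this annulus the eigenvalues of $\nabla^2\phi$ are $\alpha(\alpha-1)|\xi|^{\alpha-2}$ (radial) and $\alpha|\xi|^{\alpha-2}$ (tangential), so they are positive and comparable to $1$. Define
\[
Uf(x,t):=e^{it\phi(D)}\chi(D)f(x),\qquad
[f]_\rho:=\sup_{B}\Big(\frac1{|B|}\int_B|f|^2\Big)^{\frac12},
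\]
where $B$ runs over the cubes of side $\rho$. Note that $[f]_{\rho'}\lesssim[f]_\rho\le\|f\|_\infty$ for $\rho'\ge\rho$.

\begin{lemma}\label{sup}
For $0\le t\le R$ we have $|Uf(x,t)|\lesssim R^{n/2}[f]_R$.
\end{lemma}

\begin{proof}
The derivatives of order $j$ of $e^{it\phi}\chi$ are $O(R^j)$. By Plancherel, the convolution kernel $k_t$ satisfies $\|(1+|\cdot|/R)^nk_t\|_2\lesssim1$. Cauchy--Schwarz now gives
\[
|Uf(x,t)|^2\lesssim\int|f(y)|^2(1+|x-y|/R)^{-2n}\dif y\lesssim R^n[f]_R^2.\qedhere
\]
\end{proof}

\noindent{\bf Wave packets.}
From here through Lemma \ref{split}, we fix
\begin{equation}\label{eq:setup}
I=[t_0,t_0+N^2]\subset[0,R]\ \text{ with }N\ge K,\qquad \rho:=R/N,\qquad f\in L^2\ \text{ with }[f]_\rho=1 .
\end{equation}
Observe that $N\le\rho\le R$. Take a real $\gamma\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\gamma(\cdot-k)^2=1$. For $T=(\xi_T,x_T)\in N^{-1}\Z^n\times N\Z^n$, let
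\[
\widehat{\psi_T}(\xi):=N^{\frac n2}\gamma\big(N(\xi-\xi_T)\big)e^{-i(x_T\cdot\xi+t_0\phi(\xi))},\qquad c_T:=\langle f,\psi_T\rangle .
\]
Fourier series on cubes of side $2\pi/N$ show that the $\psi_T$ form a Parseval frame. Thus $\sum|c_T|^2=\|f\|_2^2$ and $f=\sum c_T\psi_T$ in $L^2$. Since $N\ge4n$, we have $U\psi_T=0$ unless $T$ belongs to $\TT_0:=\{T:\frac14\le|\xi_T|\le4\}$. To each $T\in\TT_0$ we attach a velocity, a line, a starting point and a weight:
\[
v_T:=-\nabla\phi(\xi_T),\qquad \ell_T(t):=x_T+(t-t_0)v_T,\qquad y_T:=\ell_T(0),\qquad w_T:=\rho^{-n}|c_T|^2 .
\]

\begin{lemma}\label{decay}
For $b=1$ or $b=\chi$, and for every $m\ge0$,
\[
|e^{it\phi(D)}b(D)\psi_T(x)|\lesssim_mN^{-\frac n2}\Big(1+\frac{|x-\ell_T(t)|}{N+|t-t_0|/N}\Big)^{-m}.
\]
\end{lemma}

\begin{proof}
After the substitution $\xi=\xi_T+\theta/N$, the left side is a constant times
\[
N^{-\frac n2}\Big|\int e^{i\theta\cdot(x-\ell_T(t))/N}\,e^{i(t-t_0)N^{-2}\phi_T(\theta)}\,b(\xi_T+\theta/N)\gamma(\theta)\dif\theta\Big|,
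\]
where $\phi_T(\theta)=N^2\big(\phi(\xi_T+\theta/N)-\phi(\xi_T)-\nabla\phi(\xi_T)\cdot\theta/N\big)$. Each derivative of $\phi_T$ is $O(1)$ on $\supp\gamma$. Integrate by parts against the first exponential; each derivative of the other factors costs $O(1+|t-t_0|/N^2)$.
\end{proof}

In particular, at time $0$ the packet lives within distance about $\rho$ of $y_T$. This has the following consequence, in which $f_{\BB}:=\sum_{T\in\BB}c_T\psi_T$.

\begin{corollary}\label{mass}
For every cube $B$ of side $\rho$,
\begin{equation}\label{eq:mass}
\sum_{T\in\TT_0:\ y_T\in B}w_T\lessapprox1 .
\end{equation}
For every $\BB\subset\TT_0$ we have $\|f_\BB\|_2^2\le\sum_{T\in\BB}|c_T|^2$ and $[f_\BB]_\rho\lessapprox1$.
\end{corollary}

\begin{proof}
The map $\mathcal Ag=(\langle g,\psi_T\rangle)_{T\in\TT_0}$ is a contraction from $L^2$ to $\ell^2$, and $f_\BB=\mathcal A^*(\one_\BB\,\mathcal Af)$. This gives the $L^2$ bound.

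Tile $\R^n$ by cubes of side $\rho$. For two tiles $B,B'$, let $\mathcal A_{B,B'}g=(\langle g\one_{B'},\psi_T\rangle)_{y_T\in B}$. There are $O(N^n)$ frequencies $\xi_T$, and for each of them $O((\rho/N)^n)$ packets start in $B$. Estimating the Hilbert--Schmidt norm by Lemma \ref{decay} with $t=0$ and $b=1$, we get
\[
\|\mathcal A_{B,B'}\|\lesssim_m\min\big\{1,\ R^n(1+\operatorname{dist}(B,B')/\rho)^{-m}\big\}.
\]
Use the first bound when $\operatorname{dist}(B,B')\le R^\varepsilon\rho$, and the second otherwise. It follows that the sum of these norms over $B'$, or over $B$, is $\lessapprox1$. Since $\|f\|_{L^2(B')}\le\rho^{n/2}$, summation over $B'$ gives \eqref{eq:mass}. Summation of the adjoints over $B$ then gives $\|f_\BB\|_{L^2(B')}\lessapprox\rho^{n/2}$.
\end{proof}

\noindent{\bf Multiplicity functions.}
Let $\TT$ be any finite subset of $\{T\in\TT_0:c_T\ne0\}$; all bounds will be uniform in $\TT$. Put
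\[
W:=\sum_{T\in\TT}w_T\le\rho^{-n}\|f\|_2^2 .
\]
Fix a Schwartz function $\zeta$ on $\R$ with spectrum in $[-1,1]$ and $|\zeta|\ge1$ on $[0,1]$. Define
\[
F_T:=\Big(\frac N\rho\Big)^{\frac n2}\zeta\Big(\frac{t-t_0}{N^2}\Big)c_T\,U\psi_T,\qquad
\omega_T:=\Big(1+\frac{|x-\ell_T(t)|}N+\frac{|t-t_0|}{N^2}\Big)^{-M}.
\]
Lemma \ref{decay} gives $|F_T|\lesssim w_T^{1/2}\omega_T$. The spectrum of $F_T$ in $\R^{n+1}$ lies in
\begin{equation}\label{eq:spec}
\big\{(\xi,\lambda):\ \xi\in\supp\chi,\ |\xi-\xi_T|\le\sqrt n/N,\ |\lambda-\phi(\xi)|\le N^{-2}\big\}.
\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:slow}
\omega_T\big(z+(x,t)\big)\le\omega_T(z)\Big(1+\frac{|x-tv_T|}N+\frac{|t|}{N^2}\Big)^M,\qquad z\in\R^{n+1}.
\end{equation}
Given a nonempty family $\GG\subset\TT$, we write
\begin{equation}\label{eq:Fmu}
F:=\sum_{T\in\GG}F_T,\qquad\mu:=\sum_{T\in\GG}w_T\omega_T .
\end{equation}
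For $\tau\subset\R^n$, let $F_\tau,\mu_\tau$ be the same sums restricted to $\xi_T\in\tau$. When $\tau=\{\xi\}$ we write $F_\xi,\mu_\xi$. Since $\sum_{T:\,\xi_T=\xi}\omega_T\lesssim1$, Cauchy--Schwarz gives the first of the bounds
\begin{equation}\label{eq:basic}
|F_\xi|^2\lesssim\mu_\xi,\qquad\int_{\R^{n+1}}\mu\lesssim N^{n+2}W ,
\end{equation}
and the second follows from $\int\omega_T\lesssim N^{n+2}$.

Call a positive function $V$ on $\R^m$ \emph{slowly varying at scale $P$} if $V(z')\lesssim V(z)(1+|z-z'|/P)^{O(1)}$ for all $z,z'$. Any fixed real power of $V$ then has the same property. Fix a nonzero Schwartz function $\kappa$ with spectrum in the unit ball, and let $\kappa_z=P^{-m/q}\kappa((\cdot-z)/P)$. We have $\int|\kappa_z(z')|^qV(z)\dif z\sim V(z')$, so by Fubini
\begin{equation}\label{eq:loc}
\int_{\R^m}|G|^qV\sim\int_{\R^m}\|G\kappa_z\|_q^q\,V(z)\dif z .
\end{equation}
Multiplication by $\kappa_z$ enlarges a spectrum by at most $1/P$.

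\section{Proof of Theorem \ref{main}}\label{sec3}

We shall cut $I$ into $K$ intervals and declare each packet exceptional on at most two of them. The exceptional packets are handled by induction on the length of $I$. For the remaining packets, decoupling bounds $F$ in terms of $\mu$, and a geometric lemma bounds $\mu$.

Here is the result that we quote. It is \cite[Theorem 1.1]{BD} for the paraboloid, after a linear change of variables and a division of $\Xi$ into boundedly many subsets.

\begin{theorem}[Bourgain--Demeter]\label{dec}
Let $q=2+\frac4n$ and $C_0,L\ge1$. Let $A$ be a symmetric matrix with eigenvalues in $[C_0^{-1},C_0]$, and let $\Xi\subset\{a\in\R^n:|a|\le C_0\}$ be $L^{-1}$-separated. For $a\in\Xi$, let $G_a$ be a Schwartz function on $\R^{n+1}$ with spectrum in
\[
\{(\xi,\lambda):|\xi-a|\le C_0L^{-1},\ |\lambda-A\xi\cdot\xi|\le C_0L^{-2}\}.
\]
Then, for every $\delta>0$,
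\[
\Big\|\sum_aG_a\Big\|_q^q\lesssim_{C_0,\delta}L^\delta\Big(\sum_a\|G_a\|_q^2\Big)^{\frac q2}.
\]
\end{theorem}

In the next lemma, (a) is refined decoupling, (b) is local orthogonality, and (c) is the classical $L^4$ argument of Fefferman \cite{Fe} and C\'ordoba \cite{Co}.

\begin{lemma}\label{osc}
Let $F,\mu$ be as in \eqref{eq:Fmu}, and let $q=2+\frac4n$.
\begin{itemize}
\item[(a)] $\int_{\R^{n+1}}|F|^q\mu^{-2/n}\lessapprox N^{n+2}W$.
\item[(b)] $\int_{\R^n}|F|^2\mu^\beta\dif x\lesssim\int_{\R^n}\mu^{1+\beta}\dif x$ for every $t$ and every $0\le\beta\le2$.
\item[(c)] If $n=1$, then $\int_{\R^2}|F|^4\lesssim\int_{\R^2}\mu^2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $\mathcal I(\tau)=\int|F_\tau|^q\mu_\tau^{-2/n}$. Sets $\tau$ containing no frequency of $\GG$ are omitted throughout. Since $\frac q2-1=\frac2n$, H\"older's inequality gives, for $a_j\ge0$ and $m_j>0$,
\begin{equation}\label{eq:holder}
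\Big(\sum_ja_j^2\Big)^{\frac q2}\Big(\sum_jm_j\Big)^{-\frac2n}\le\sum_ja_j^q\,m_j^{-\frac2n}.
\end{equation}
Together with Cauchy--Schwarz, this shows that for any partition of $\tau$ into $k$ sets $\tau_j$,
\begin{equation}\label{eq:triv}
\mathcal I(\tau)\le k^{\frac q2}\sum_j\mathcal I(\tau_j).
\end{equation}

Let $L\ge2$ be an integer, and let $\tau$ be a half-open cube of side $\sigma$, where $L^2/N\le\sigma\le L^{-2}$. Divide it into cubes $\tau'$ of side $\sigma/L$. We claim that
\begin{equation}\label{eq:step}
\mathcal I(\tau)\le C_\delta L^\delta\sum_{\tau'}\mathcal I(\tau'),
\end{equation}
with $C_\delta$ independent of $L$. To see this we approximate $\phi$ by a quadratic, as in Pramanik--Seeger \cite{PS}. Pick a frequency $\xi_0\in\tau$ of $\GG$, and use the coordinates
\[
x'=\sigma\big(x+t\nabla\phi(\xi_0)\big),\qquad t'=\sigma^2t .
\]
After a common modulation of all the $F_T$, the dual coordinates are
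\[
\xi'=\sigma^{-1}(\xi-\xi_0),\qquad\lambda'=\sigma^{-2}\big(\lambda-\phi(\xi_0)-\nabla\phi(\xi_0)\cdot(\xi-\xi_0)\big).
\]
On the spectrum of $F_{\tau'}$, by \eqref{eq:spec} and Taylor's formula, $\xi'$ lies within $O(L^{-1})$ of the rescaled center of $\tau'$, and
\[
\big|\lambda'-\tfrac12\nabla^2\phi(\xi_0)\xi'\cdot\xi'\big|\lesssim\sigma+(\sigma N)^{-2}\lesssim L^{-2}.
\]
For $\xi_T\in\tau$ we have $|v_T+\nabla\phi(\xi_0)|\lesssim\sigma$, so the bracket in \eqref{eq:slow} is $\lesssim1+|(x',t')|/(\sigma N)$. Hence $\mu_\tau$ and all the $\mu_{\tau'}$ are slowly varying at scale $L^2$ in the new coordinates. With $P=L^2$, Theorem \ref{dec} applies to the functions $F_{\tau'}\kappa_z$. Following it by \eqref{eq:holder}, we find that for every $z$
\[
\|F_\tau\kappa_z\|_q^q\,\mu_\tau(z)^{-\frac2n}\lesssim_\delta L^\delta\sum_{\tau'}\|F_{\tau'}\kappa_z\|_q^q\,\mu_{\tau'}(z)^{-\frac2n}.
\]
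Integration in $z$ and \eqref{eq:loc} prove \eqref{eq:step}.

Now fix $L$ with $L^\delta\ge C_\delta$. Use \eqref{eq:triv} to pass to $O(L^{2n})$ cubes of side $L^{-2}$. Apply \eqref{eq:step} until the side is less than $L^2/N$; this takes at most $\log_LN$ steps and costs at most $N^{2\delta}$. Each remaining cube contains $O(L^{2n})$ frequencies, which we separate by \eqref{eq:triv}. By \eqref{eq:basic},
\[
\mathcal I(\R^n)\lesssim_\delta N^{2\delta}\sum_\xi\int|F_\xi|^q\mu_\xi^{-\frac2n}\lesssim N^{2\delta}\int\mu\lesssim N^{n+2+2\delta}W .
\]

(b) By \eqref{eq:slow}, $\mu(\cdot,t)^\beta$ is slowly varying at scale $N$ on $\R^n$. Take $P=N$ and exponent $2$ in \eqref{eq:loc}. The functions $F_\xi(\cdot,t)\kappa_z$ have boundedly overlapping spectra, so Plancherel gives $\int|F|^2\mu^\beta\dif x\lesssim\sum_\xi\int|F_\xi|^2\mu^\beta\dif x$. Now use \eqref{eq:basic}.

(c) Treating the two signs separately, we may assume that all frequencies are positive. A point in the spectrum of $F_\xi F_{\xi'}$ has the form
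\[
\big(2m,\ \phi(m+h)+\phi(m-h)+O(N^{-2})\big),
\]
where $h\ge0$, and the numbers $m\pm h\in[\frac12,2]$ are within $1/N$ of $\xi,\xi'$ in some order. The derivative of $\phi(m+h)+\phi(m-h)$ in $h$ is $\gtrsim h$. So the point determines $m$, and determines $h$ up to $O(1/N)$. These spectra therefore have bounded overlap, and
\[
\int|F^2|^2\lesssim\sum_{\xi,\xi'}\int|F_\xi F_{\xi'}|^2\lesssim\int\mu^2.\qedhere
\]
\end{proof}

\noindent{\bf Dividing the tubes between two intervals.}
Let $\Lambda=N\Z^{n+1}$. We use the letter $T$ also for the discrete tube
\[
\{(x,t)\in\Lambda:\ |x-\ell_T(t)|\le KN,\ |t-t_0|\le KN^2\}.
\]
Let $d(S,T)$ be the least $d\in\{1,2,4,\dots\}$ with $|v_S-v_T|\le d/N$. Only $O(\log N)$ values $d\lesssim N$ occur, and sums over $d$ run through this dyadic range. If $S$ and $T$ meet and $d(S,T)=d$, then
\begin{equation}\label{eq:two}
\#(S\cap T)\preceq N/d,\qquad|y_S-y_T|\le4Kd\rho .
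\end{equation}
Indeed, at a point of $S\cap T$ we have $|t|\le2KR$ and $|y_S-y_T+t(v_S-v_T)|\le2KN$, which gives the second bound. Also, $t$ is confined to an interval of length $O(KN^2/d)$, and each lattice time contributes $O(K^n)$ points. This gives the first.

In the next two lemmas, $J_1,J_2\subset I$ are intervals at distance at least $N^2/K$ from each other, in either order, and $T^i:=T\cap(\R^n\times J_i)$. The \emph{hairbrush} of $S\in\TT$ is
\[
\mathcal H(S):=\{T\in\TT:\ T^1\cap S^1\ne\emptyset\}.
\]

\begin{lemma}\label{brush}
For every $S\in\TT$ and every nonnegative function $h$ on $\Lambda$,
\[
\sum_{T\in\mathcal H(S)}w_T\Big(\sum_{z\in T^2}h(z)\Big)^2\preceq N\sum_{z\in\Lambda}h(z)^2 .
\]
\end{lemma}

\begin{proof}
By duality and Schur's test, it is enough to show that for each $T\in\mathcal H(S)$
\begin{equation}\label{eq:schur}
\sum_{Z\in\mathcal H(S)}w_Z\,\#(T^2\cap Z^2)\preceq N .
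\end{equation}
Suppose that $T$ and $Z$ meet $S$ at times $t_1,t_1'\in J_1$, and meet each other at a time $t_2\in J_2$. Comparing $\ell_Z-\ell_S$ with $\ell_T-\ell_S$ at time $t_2$, we get
\[
(t_2-t_1')(v_Z-v_S)=(t_2-t_1)(v_T-v_S)+O(KN).
\]
Since $|t_2-t_1'|\ge N^2/K$, the vector $v_Z-v_S$ lies within $O(K^2/N)$ of the span of $v_T-v_S$, and so does $v_Z-v_T$. But $y_Z-y_T=-t_2(v_Z-v_T)+O(KN)$, with $0\le t_2\le R$. Hence $y_Z$ lies within $O(K^2\rho)$ of a line which depends only on $S$ and $T$.

If moreover $d(Z,T)=d$, then $|y_Z-y_T|\le4Kd\rho$. These points $y_Z$ are therefore covered by $\preceq d$ cubes of side $\rho$. By \eqref{eq:mass}, the corresponding tubes have total weight $\preceq d$. Multiplying by the bound $N/d$ of \eqref{eq:two} and summing over $d$, we obtain \eqref{eq:schur}.
\end{proof}

\begin{lemma}\label{split}
Let $H:=N^{(n+1)/2}$. There is a partition $\TT=\TT_1\sqcup\TT_2$ such that
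\begin{equation}\label{eq:split}
\sum_{z\in\Lambda}\Big(\sum_{T\in\TT_i}w_T\one_{T^i}(z)\Big)^{1+j}\preceq H^jW\qquad\text{for }i,j\in\{1,2\}.
\end{equation}
\end{lemma}

\begin{proof}
Among all decompositions $w_T=w_{T,1}+w_{T,2}$ into nonnegative parts, choose by compactness one which minimizes
\[
E:=\sum_{z\in\Lambda}\big(g_1(z)^2+g_2(z)^2\big),\qquad\text{where}\quad g_i:=\sum_{T\in\TT}w_{T,i}\one_{T^i}.
\]
Let $a_i(T)=\sum_{z\in T^i}g_i(z)$ and $a=\min(a_1,a_2)$. Since $\partial E/\partial w_{T,i}=2a_i(T)$, minimality forces $a_i(T)=a(T)$ whenever $w_{T,i}>0$. Consequently
\begin{equation}\label{eq:min}
E=\sum_Tw_Ta(T),\qquad
\sum_{z}g_i(z)^{1+j}=\sum_Tw_{T,i}\sum_{z\in T^i}g_i(z)^j\le\sum_Tw_Ta(T)^j .
\end{equation}
We claim that
\begin{equation}\label{eq:cubic}
\sum_Tw_Ta(T)^3\preceq H^2E .
\end{equation}
Grant this for the moment. By H\"older, $E\le W^{2/3}(\sum w_Ta(T)^3)^{1/3}$, so \eqref{eq:cubic} gives $\sum w_Ta(T)^3\preceq H^3W$. By H\"older again, $\sum w_Ta(T)^j\preceq H^jW$ for $j=1,2$. Put each $T$ in a class $\TT_i$ for which $w_{T,i}\ge w_T/2$. The inner sum in \eqref{eq:split} is then at most $2g_i$, and the lemma follows from \eqref{eq:min}.

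To prove \eqref{eq:cubic}, sort the intersections by angle. Write $a_i=\sum_da_{i,d}$ and define $b_d$ by
\[
a_{i,d}(T):=\sum_{S:\ d(S,T)=d}w_{S,i}\,\#(S^i\cap T^i),\qquad
b_d:=\min_{i=1,2}\sum_{d'\le d}a_{i,d'} .
\]
As $d$ grows, $b_d$ increases from $b_{1/2}=0$ to $a$, and $b_d-b_{d/2}\le a_{1,d}+a_{2,d}$. Telescoping $b_d^3$ gives
\[
a^3\le3\sum_d(a_{1,d}+a_{2,d})\,b_d^2 .
\]
The roles of $J_1$ and $J_2$ are symmetric, so it suffices to show that $\sum_Tw_Ta_{1,d}(T)b_d(T)^2\preceq H^2E$ for each $d$. Fix $d$, and for $S\in\TT$ let
\[
h_S:=\sum_{Z:\ |y_Z-y_S|\le8Kd\rho}w_{Z,2}\one_{Z^2}.
\]
Then $h_S\le g_2$, and $\sum_Sw_Sh_S\preceq d^ng_2$ by \eqref{eq:mass}. Suppose that $T\in\mathcal H(S)$ and $d(S,T)=d$. By two applications of \eqref{eq:two}, every $Z$ which meets $T$ and has $d(Z,T)\le d$ occurs in $h_S$. Thus $b_d(T)\le\sum_{z\in T^2}h_S(z)$. Using \eqref{eq:two} and then Lemma \ref{brush}, we conclude that
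\begin{align*}
\sum_Tw_Ta_{1,d}(T)b_d(T)^2
&\preceq\frac Nd\sum_Sw_S\sum_{T\in\mathcal H(S)}w_T\Big(\sum_{z\in T^2}h_S(z)\Big)^2\\
&\preceq\frac{N^2}d\sum_z\sum_Sw_Sh_S(z)^2
\preceq N^2d^{n-1}\sum_zg_2(z)^2 .
\end{align*}
Since $d\lesssim N$, the last expression is $\lesssim N^{n+1}E=H^2E$.
\end{proof}

\noindent{\bf Reduction to a recursive inequality.}
For $1\le r\le R$, let $Q(r)$ be the least constant such that
\begin{equation}\label{eq:Q}
\int_{\R^n\times I}|Uf|^{p_n}\le Q(r)\,R^{\frac n2(p_n-2)}\,[f]_{R/\sqrt r}^{\,p_n-2}\,\|f\|_2^2
\end{equation}
for all $f\in L^2$ and all intervals $I\subset[0,R]$ of length $r$. (Induction on mixed norms of this kind goes back to Guth \cite{Gu}. The reduction to an $L^2$--$L^\infty$ bound is also used in \cite{GOW,ST}.) Lemma \ref{sup} and the bound $\|Uf(\cdot,t)\|_2\lesssim\|f\|_2$ give
\begin{equation}\label{eq:base}
Q(r)\lesssim r .
\end{equation}

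\begin{proposition}\label{rec}
There is $C=C(n)\ge2$ such that $Q(r)\lessapprox Q(r/K)+K^C$ for $K^2\le r\le R$.
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{main}}]
Start from $r=R$ and apply Proposition \ref{rec} until $r<K^2$, which takes at most $1/\eta$ steps. With \eqref{eq:base}, this yields $Q(R)\lessapprox K^C\lesssim R^{C\eta}$. Since $\eta$ is arbitrary, $Q(R)\lessapprox1$. In particular, for every set $\Omega$ of finite measure,
\[
\|U\one_\Omega\|_{L^{p_n}(\R^n\times[0,R])}\lessapprox R^{n(\frac12-\frac1{p_n})}|\Omega|^{\frac1{p_n}} .
\]
By Lemma \ref{sup}, $U$ maps $L^\infty(\R^n)$ to $L^\infty(\R^n\times[0,R])$ with norm $O(R^{n/2})$. The Marcinkiewicz theorem for restricted types \cite[\S1.4]{Gr} gives
\begin{equation}\label{eq:unit}
\|Uf\|_{L^p(\R^n\times[0,R])}\lessapprox R^{n(\frac12-\frac1p)}\|f\|_p,\qquad p_n<p\le\infty .
\end{equation}

For $k\ge1$ we have
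\[
e^{it(-\Delta)^{\frac\alpha2}}\chi(2^{-k}D)f(x)=U[f(2^{-k}\cdot)](2^kx,2^{k\alpha}t).
\]
Here $f$ may be replaced by a smooth frequency projection of $f$ to $|\xi|\sim2^k$, whose $L^p$ norm is $\lesssim2^{-ks}\|f\|_{L^p_s}$. So \eqref{eq:unit} with $R=2^{k\alpha+1}$ gives
\[
\big\|e^{it(-\Delta)^{\frac\alpha2}}\chi(2^{-k}D)f\big\|_{L^p(\R^n\times[0,2])}\lesssim_\varepsilon2^{k(s_{\alpha,p}-\frac\alpha p-s+\varepsilon)}\|f\|_{L^p_s},
\]
which is summable over $k\ge1$ when $\varepsilon$ is small. For the low frequencies, write
\[
e^{it|\xi|^\alpha}\chi_0(\xi)=\chi_0(\xi)+\sum_{k\le0}\big(e^{it|\xi|^\alpha}-1\big)\chi(2^{-k}\xi).
\]
By dilation, the $k$th term has a kernel of $L^1$ norm $O(2^{k\alpha})$, uniformly for $0\le t\le2$. This part therefore contributes $O(\|f\|_p)$. Finally, $\|f\|_p\lesssim\|f\|_{L^p_s}$, because $p>p_n\ge2+\frac2n$ forces $s>0$.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{rec}}]
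Write $p=p_n$ and $N=\sqrt r$, and normalize $f$ as in \eqref{eq:setup}. By Fatou's lemma, it is enough to bound $\int_{\R^n\times I}|Uf_\TT|^p$ uniformly over the finite families $\TT$.

Cut $I$ into $K$ intervals $J$ of length $r/K$. Apply Lemma \ref{split} once to each unordered pair of distinct nonadjacent intervals $J,J'$. This gives a partition $\TT=\TT_{J,J'}\sqcup\TT_{J',J}$, in which $\TT_{J,J'}$ obeys \eqref{eq:split} over $J$ and $\TT_{J',J}$ obeys it over $J'$. Put
\[
\GG_J:=\bigcup_{J'}\TT_{J,J'},\qquad\BB_J:=\TT\setminus\GG_J .
\]
On $\R^n\times J$ we write $Uf_\TT=Uf_{\BB_J}+Uf_{\GG_J}$.

\smallskip
\emph{The exceptional packets.}
If $J,J'$ are distinct and nonadjacent, then $\BB_J\cap\BB_{J'}=\emptyset$. So each $T$ lies in at most two of the families $\BB_J$. Corollary \ref{mass} gives $\sum_J\|f_{\BB_J}\|_2^2\le2\|f\|_2^2$ and $[f_{\BB_J}]_{\sqrt K\rho}\lessapprox1$. By \eqref{eq:Q} at length $r/K$,
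\begin{equation}\label{eq:bad}
\sum_J\int_{\R^n\times J}|Uf_{\BB_J}|^p\lessapprox Q(r/K)\,R^{\frac n2(p-2)}\|f\|_2^2 .
\end{equation}

\smallskip
\emph{The remaining packets.}
Fix $J$ with $\GG_J\ne\emptyset$, and define $F,\mu$ by \eqref{eq:Fmu} with $\GG=\GG_J$. We shall prove that
\begin{equation}\label{eq:good}
\int_{\R^n\times J}|F|^p\preceq N^{n(p-1)}W .
\end{equation}
At lattice points outside $T$ we have $\omega_T\le K^{-M}$. Hence, on $\Lambda$,
\[
\mu\le\sum_{T\in\GG_J}w_T\one_T+\nu,\qquad\nu:=K^{-M/2}\sum_{T\in\TT}w_T\omega_T^{1/2}.
\]
We have $K^{M/2}\ge R^{n+2}$, $w_T\lessapprox1$, $\sum_T\omega_T^{1/2}\lesssim N^n$ and $\sum_\Lambda\omega_T^{1/2}\lesssim N$. So $\nu\lessapprox1$ and $\sum_\Lambda\nu\lesssim W$, and thus $\sum_\Lambda\nu^{1+j}\lessapprox W$ for $j=1,2$.

Since $|J|\ge N$, every point of $\R^n\times J$ is within $O(N)$ of $\Lambda\cap(\R^n\times J)$. Also, $\mu$ is slowly varying at scale $N$ by \eqref{eq:slow}. Applying \eqref{eq:split} to each of the at most $K$ families $\TT_{J,J'}$, we obtain
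\begin{equation}\label{eq:moments}
\int_{\R^n\times J}\mu^{1+j}\lesssim N^{n+1}\sum_{\Lambda\cap(\R^n\times J)}\mu^{1+j}\preceq N^{n+1}H^jW,\qquad j=1,2 .
\end{equation}

For $n\ge2$, define $\vartheta\in(0,1)$ and $\beta$ by $p=2+4\vartheta/n$ and $\beta(1-\vartheta)=2\vartheta/n$. Then
\[
|F|^p=\big(|F|^{2+\frac4n}\mu^{-\frac2n}\big)^\vartheta\big(|F|^2\mu^\beta\big)^{1-\vartheta},
\]
so H\"older's inequality and Lemma \ref{osc}(a),(b) give
\begin{equation}\label{eq:interp}
\int_{\R^n\times J}|F|^p\lessapprox\big(N^{n+2}W\big)^\vartheta\Big(\int_{\R^n\times J}\mu^{1+\beta}\Big)^{1-\vartheta}.
\end{equation}

If $n\ge3$, then $\vartheta=\frac{2n}{3n+1}$ and $\beta=\frac4{n+1}\le1$. H\"older's inequality between \eqref{eq:basic} and the case $j=1$ of \eqref{eq:moments} gives $\int_{\R^n\times J}\mu^{1+\beta}\preceq N^{n+2+\beta(n-1)/2}W$. The resulting power of $N$ in \eqref{eq:interp} is
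\[
n+2+\frac{2(n-1)}{3n+1}=n+\frac{8n}{3n+1}=n(p-1).
\]

If $n=2$, then $\vartheta=\frac23$ and $\beta=2$. By the case $j=2$ of \eqref{eq:moments}, the right side of \eqref{eq:interp} is $\preceq(N^4W)^{2/3}(N^6W)^{1/3}=N^{14/3}W$, and $\frac{14}3=n(p-1)$.

If $n=1$, then $p=4$. By \eqref{eq:two} and \eqref{eq:mass}, the tubes $S$ which meet a given $T$ and have $d(S,T)=d$ are of total weight $\preceq d$. Thus $\sum_Sw_S\#(S\cap T)\preceq N$, and Lemma \ref{osc}(c) gives
\[
\int_{\R^2}|F|^4\lesssim N^2\sum_\Lambda\mu^2\lessapprox N^2\Big(\sum_{S,T\in\TT}w_Sw_T\,\#(S\cap T)+W\Big)\preceq N^3W .
\]

This proves \eqref{eq:good} in every dimension. On $\R^n\times J$ we have $|Uf_{\GG_J}|\le(\rho/N)^{n/2}|F|$. Since $W\le\rho^{-n}\|f\|_2^2$ and $\rho N=R$, summing \eqref{eq:good} over the $K$ intervals gives
\[
\sum_J\int_{\R^n\times J}|Uf_{\GG_J}|^p\preceq\Big(\frac\rho N\Big)^{\frac{np}2}N^{n(p-1)}\rho^{-n}\|f\|_2^2=R^{\frac n2(p-2)}\|f\|_2^2 .
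\]
Together with \eqref{eq:bad}, this proves the proposition.
\end{proof}

\section{Appendix}

\noindent{\bf What limits the exponent.}
For $n\ge3$, the value of $p_n$ is decided by the case $j=1$ of Lemma \ref{split} alone. Suppose that this case held with $H=N^{1+\epsilon}$ for some $0\le\epsilon\le\frac{n-1}2$. Taking $\vartheta=\frac n{2n-\epsilon}$ and $\beta=\frac2{n-\epsilon}$ in \eqref{eq:interp}, the same proof would give \eqref{eq:LS} for $p>2+\frac4{2n-\epsilon}$. The range in Conjecture \ref{conj} corresponds to $\epsilon=0$. We have proved the case $\epsilon=\frac{n-1}2$, which matches Wolff's lower bound $\frac{n+3}2$ for the dimension of Kakeya sets in $\R^{n+1}$ \cite{W1}. We make no claim about smaller values.

\end{document}
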